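\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\oa}{\mathfrak o}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Uq}{{\rm U}_q(\widehat{\mathfrak g})}
\newcommand{\U}{{\rm U}}
\newcommand{\X}{{\rm X}}
\newcommand{\Row}{{\rm Row}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}

\title{Poincar\'e--Birkhoff--Witt Bases of Quantum Affine Algebras\\ in their $R$-Matrix Realization}
\author{Claude}
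\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Poincar\'e--Birkhoff--Witt theorem for the quantum affine algebras of types $B$, $C$ and $D$ in terms of the entries of their generator matrices. It holds for the algebras defined by the $RLL$ relations for all $q$ outside an explicit set of roots of unity. When $q$ is not a root of unity, we construct bases of this kind in all untwisted types and give a closed formula for Beck's real root vectors in terms of the Gaussian generators. This answers two questions of Jing, Liu and Molev.
\end{abstract}

\section{Introduction}

In the $R$-matrix presentation of a quantum affine algebra \cite{RS}, the generators are the coefficients of the entries $l^{\pm}_{ij}(u)$ of two matrices $L^{\pm}(u)$. This presentation was identified with that of Drinfeld by J.~Ding and I.~Frenkel \cite{DF} in type $A$, and by N.~Jing, M.~Liu and A.~Molev \cite{JLMc,JLMbd} in types $B$, $C$ and $D$.

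Bases of Poincar\'e--Birkhoff--Witt type were constructed by J.~Beck \cite{B1,B2} with the use of the braid group. In type $A$ there is a second version of the theorem, due to L.~Gow and A.~Molev \cite[Corollary~2.13]{GM}, where the basis consists of ordered monomials in the $R$-matrix generators themselves. The Yangians of types $B$, $C$ and $D$ also have such bases \cite{AMR}.

The paper \cite{JLM} ends with two questions on the quantum affine algebras of types $B$, $C$ and $D$. One asks for an expression of Beck's basis elements in terms of the Gaussian generators $e^{\pm}_{ij}(u)$. The other asks for a form of the quadratic relations which leads to an analogue of the Gow--Molev theorem. The closest later results known to us are due to Y.~Hu and A.~Tsymbaliuk \cite{HT1,HT2}; see \cite{FT} for type $A$. They wrote the Gaussian generators as iterated $q$-commutators and proved that ordered monomials in them form a basis of an integral form of the upper triangular subalgebra.

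Our aim is to answer both questions. The main result is Theorem~\ref{thm:pbw}, which gives bases of ordered monomials in the coefficients of the series $l^{\pm}_{ij}(u)$. It is valid for $q^2\ne1$ in type $C$ and for $q^4\ne1$ in type $D$. In type $B$ it is valid for all $q\ne1$ except the roots of unity of even order. Thus the $RLL$ relations define a flat family over these values of $q$. Some care with the ordering is necessary: for $\oa_3$, ordering each series by increasing mode number fails to give a basis when $q^2+q=1$ (Remark~\ref{rem:gold}).

The difficulty is that reordering two of the chosen generators produces the remaining entries, and eliminating those destroys the order again. We avoid this loop by passing to quotients of Harish-Chandra type, where the unwanted entries are found from simple scalar relations.

In Section~\ref{sec:root} we treat all untwisted types, with $q$ not a root of unity. We express the real root vectors as quasideterminants (Theorem~\ref{thm:root} and Corollary~\ref{cor:gauss}) and construct bases from the entries of $L^{\pm}(u)$ (Theorem~\ref{thm:all}). Those results are fairly direct consequences of the product formula for the universal $R$-matrix.

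\section{Bases in types $B$, $C$ and $D$}\label{sec:bcd}

\subsection{Defining relations and the basis theorem}

Let $\g=\oa_N$ or $\spa_N$, where $N=2n$ or $N=2n+1$, and write $i'=N+1-i$. Set $\xi=q^{2-N}$ for $\oa_N$ and $\xi=q^{-2-N}$ for $\spa_N$, and put
\[
(\ka_1,\dots,\ka_N)=\begin{cases}
(q^{n-1/2},\dots,q^{1/2},1,q^{-1/2},\dots,q^{-n+1/2})&\text{for }\oa_{2n+1},\\
(q^{n},\dots,q,-q^{-1},\dots,-q^{-n})&\text{for }\spa_{2n},\\
(q^{n-1},\dots,q,1,1,q^{-1},\dots,q^{-n+1})&\text{for }\oa_{2n}.
\end{cases}
\]
The ground ring $\Lambda$ is obtained from $\mathbb C[q^{\pm1/2}]$ by inverting $q^2-1$ in type $C$, by inverting $q^4-1$ in type $D$, and by inverting $q-1$ and all $1+q^m$ with $m\geqslant1$ in type $B$.

With $\tau=q-q^{-1}$, the $R$-matrix of \cite{JLM} can be written as
\begin{align}
R(u,v)={}&\sum_{i,j}\big(uq^{\de_{ij}}-vq^{-\de_{ij}}\big)e_{ii}\ot e_{jj}
+\tau\sum_{i,j}(u\de_{i<j}+v\de_{i>j})\,e_{ij}\ot e_{ji}\nonumber\\
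&-(u-v)\sum_{i,j}\frac{\ka_i}{\ka_j}\,(c_{ij}+t)\,e_{i'j'}\ot e_{ij},
\qquad t=\frac{\tau u}{u-\xi v}.\label{R}
\end{align}
Here $c_{ij}=-\tau$ for $i<j$ and $c_{ij}=0$ for $i>j$, while $c_{ii}=1-q$ for $i\ne i'$ and $c_{ii}=q^{-1}-1$ for $i=i'$.

The $\Lambda$-algebra $\U^R$ is generated by the coefficients of the series
\[
l^{\pm}_{ij}(u)=\sum_{m\geqslant0}l^{\pm}_{ij}[m]\,u^{\pm m},\qquad 1\leqslant i,j\leqslant N,
\]
which form matrices $L^{\pm}(u)$. We require $l^+_{ij}[0]=l^-_{ji}[0]=0$ for $i<j$ and $l^+_{ii}[0]=l^-_{ii}[0]^{-1}$, together with
\begin{gather}
R(u,v)L^{\pm}_1(u)L^{\pm}_2(v)=L^{\pm}_2(v)L^{\pm}_1(u)R(u,v),\label{RLL}\\
R(u,v)L^{+}_1(u)L^{-}_2(v)=L^{-}_2(v)L^{+}_1(u)R(u,v),\label{mixed}\\
\sum_{a=1}^N\frac{\ka_a}{\ka_j}\,l^{\pm}_{ia}(u)\,l^{\pm}_{j'a'}(u\xi)=\de_{ij}\,z^{\pm}(u),\label{unit}
\end{gather}
where $z^{\pm}(u)=1$ and the denominator $u-\xi v$ is to be cleared. In type $B$ these relations make $l^-_{n+1,n+1}[0]$ a central element with square $1$, and we set it equal to $1$.

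We call the elements $l^{\pm}_{ij}[m]$, other than those set to zero, the \emph{entries}. Their \emph{weights} and \emph{heights} are
\[
\operatorname{wt}\,l^{\mp}_{ij}[m]=\ep_i-\ep_j\pm m\de,\qquad \hgt\,l^{\mp}_{ij}[m]=\pm(j-i)+mN,
\]
where $\ep_{i'}=-\ep_i$. All heights are positive, except that the $l^{\pm}_{ii}[0]$ have height zero. Let $T$ be the subalgebra generated by the $l^{\pm}_{ii}[0]$ and their inverses.

An entry $l^{\pm}_{ij}[m]$ of positive height will be called \emph{basic} if $j<i'$ in the orthogonal case, and if $j\leqslant i'$ in the symplectic case. By \emph{row $k$} we mean the basic entries $l^{\pm}_{kj}[m]$ with $j>k$, and by \emph{column $k$} the basic entries $l^{\pm}_{jk}[m]$ with $j>k$. The remaining basic entries $l^{\pm}_{kk}[m]$, $1\leqslant k\leqslant n$, form the \emph{diagonal}.

\begin{Definition}\label{def:adm}
A total order on the basic entries is \emph{admissible} if the entries of each sign, taken separately, satisfy the following conditions.
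\begin{enumerate}
\item Column $1\prec\dots\prec$ column $n\prec$ diagonal $\prec$ row $n\prec\dots\prec$ row $1$.
\item In the orthogonal case, the entries $l_{kj}[m]$ of row $k$ with $j\geqslant n'$ precede those with $j\leqslant n$. In type $B$ the entries $l_{k,n+1}[m]$ lie between these two groups, in the order of decreasing $m$.
\item In the orthogonal case, column $k$ satisfies the condition obtained from the previous one by transposing the indices and reversing the order.
\end{enumerate}
\end{Definition}

No condition is imposed on the relative position of entries of opposite signs.

\begin{Theorem}\label{thm:pbw}
Suppose that $\g$ is simple and choose any admissible order. Then $\U^R$ is a free $\Lambda$-module with the basis
\[
l^-_{11}[0]^{k_1}\cdots l^-_{nn}[0]^{k_n}\,x_1x_2\cdots x_r,\qquad k_i\in\mathbb Z,\quad r\geqslant0,
\]
where $x_1\preceq\dots\preceq x_r$ are basic entries. Hence these monomials form a basis of the complex algebra with the same defining relations, provided that $q^2\ne1$ in type $C$, that $q^4\ne1$ in type $D$, and that $q$ is neither $1$ nor a root of unity of even order in type $B$.
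\end{Theorem}

The proof occupies the rest of this section.

\subsection{Quadratic relations}

To use induction on $N$ we introduce algebras $\X^{\pm}_N$ for all $N\geqslant1$. The algebra $\X^{\pm}_N$ is generated by the entries of $L^{\pm}(u)$, the inverses of the $l^{\pm}_{ii}[0]$, and the coefficients of a central series $z^{\pm}(u)$ in $u^{\pm1}$. The relations are \eqref{RLL} and \eqref{unit}. This algebra is graded by weight and by height.

Let $Z$ be the subalgebra generated by $T$ and the coefficients of $z^{\pm}(u)$. We omit the sign when an argument applies to both algebras. Linear forms in $u$ and $v$ with an invertible coefficient are not zero divisors on series in $u^{\pm1},v^{\pm1}$, and we will cancel them freely.

Since the matrix $L(u)$ is invertible, \eqref{unit} is equivalent to
\begin{equation}\label{unit2}
\sum_{a=1}^N\frac{\ka_j}{\ka_a}\,l_{a'j'}(u\xi)\,l_{ai}(u)=\de_{ij}\,z(u).
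\end{equation}
If we replace $q^{1/2}$ by $q^{-1/2}$ in \eqref{R} and transpose both tensor factors, we get $-R(v,u)$. Therefore
\begin{equation}\label{Omega}
\Omega\colon\ q^{1/2}\mapsto q^{-1/2},\qquad l^{\pm}_{ij}[m]\mapsto l^{\mp}_{ji}[m],\qquad z^{\pm}(u)\mapsto z^{\mp}(u^{-1})
\end{equation}
defines a ring anti-isomorphism $\X^{\pm}_N\to\X^{\mp}_N$. It takes \eqref{unit} to \eqref{unit2}.

\begin{Lemma}\label{lem:str}\quad
\begin{enumerate}
\item For entries $x,y$ of the same sign there is $k\in\mathbb Z$ such that $xy-q^kyx$ is a $\Lambda$-linear combination of products $\tilde x\tilde y$ and $\tilde y\tilde x$ of two entries, where $\hgt\tilde x<\hgt x$ and $\hgt\tilde x+\hgt\tilde y=\hgt x+\hgt y$.
\item Let $S$ be a set of entries of one sign such that $x,y\in S$ implies $\tilde x,\tilde y\in S$. For any total order on $S$, the subalgebra generated by $Z$ and $S$ is spanned over $Z$ by the ordered monomials in the elements of $S$ of positive height.
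\item For entries $x,y$ of $\U^R$ of opposite signs there is $k\in\mathbb Z$ such that $xy-q^kyx$ is a combination of products of two entries of smaller total height.
\end{enumerate}
\end{Lemma}

\begin{proof}
Expand $u^{-1}R(u,v)$ as a series in $v/u$. Its constant term is $\sum q^{(\ep_i,\ep_j)}e_{ii}\ot e_{jj}$ plus terms whose first tensor factor is strictly upper triangular. Take the coefficient of $u^{-m}v^{-r}$ in a matrix entry of \eqref{RLL} for $L^-(u)$, and let $x=l^-_{ia}[m]$ and $y=l^-_{jb}[r]$. The diagonal part of the constant term contributes $q^{(\ep_i,\ep_j)}xy$ on the left and $q^{(\ep_a,\ep_b)}yx$ on the right. The rest of the constant term increases the row index of $x$ or decreases its column index. The higher terms decrease its mode number. In each case the height of $x$ drops. This proves Part~1 for $L^-(u)$.

For $L^+(u)$ we expand $v^{-1}R(u,v)$ in $u/v$, and the constant term has the opposite triangularity. The same expansion applied to \eqref{mixed} lowers the heights of both factors, which proves Part~3.

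By Part~1, an entry of height zero commutes with any entry up to a power of $q$. To prove Part~2, apply Part~1 to two adjacent factors of a monomial, labelled so that $\hgt x\leqslant\hgt y$. The correction terms have the same number of factors and the same total height, but a larger sum of squares of the heights. This sum is bounded, so the claim follows by descending induction.
\end{proof}

For $N\geqslant2$, Part~2 applies to the set of all entries $l_{1j}[m]$. It also applies to the entries $l_{1j}[m]$ with $j\in J$, if $J$ contains no pair $j,j'$. Both facts are clear from \eqref{R}.

The next lemma will allow us to remove the entries which are not basic.

\begin{Lemma}\label{lem:glue}
Let $A$ be an algebra bigraded by a nonnegative height and an integer degree, and let subscripts refer to the degree. Suppose that finitely many degrees occur in each height, and only degree zero occurs in height zero. Let $A^-\subset A_{\leqslant0}$ and $A^+\subset A_{\geqslant0}$ be graded subalgebras such that
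\begin{equation}\label{hyp}
A_{<0}\subset A^-_{<0}\,A\qquad\text{and}\qquad A_{>0}\subset A\,A^+_{>0}.
\end{equation}
Let $I=\sum_{d>0}A_{-d}A_d$, which is an ideal of $A_0$. If graded submodules $C^{\pm}\subset A^{\pm}$ and $M\subset A_0$ satisfy
\[
A^-=C^-A^-_0,\qquad A^+=A^+_0C^+,\qquad A_0=M+I,
\]
then $A=C^-MC^+$.
\end{Lemma}

\begin{proof}
By \eqref{hyp} we have $I\subset AA^+_{>0}$, and so $A=M+A^-_{<0}A+AA^+_{>0}$. Induction on the height gives $A=A^-MA^+$. Set $A^{(k)}=AA^+_{\geqslant k}$. Then
\[
A^{(k)}=A^-MA^+_{\geqslant k}\subset C^-A_0\,C^+_{\geqslant k}\subset C^-MC^++A^{(k+1)}.
\]
Now $A^{(0)}=A$, while in each height $A^{(k)}$ vanishes for large $k$.
\end{proof}

\subsection{The first row}

Let $N\geqslant2$. Denote by $H$ the subalgebra of $\X_N$ generated by $Z$ and the $l_{11}[m]$, and by $\Row$ the subalgebra generated by $Z$ and all $l_{1j}[m]$. The elements $l_{11}[m]$ commute with each other by \eqref{RLL}.

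\begin{Proposition}\label{prop:row}
The ordered monomials in the basic entries of row $1$ span $\Row$ as a left $H$-module.
\end{Proposition}

\begin{proof}
In the symplectic case this follows from Lemma~\ref{lem:str}, so let $\g=\oa_N$. Write $l_j(u)=l_{1j}(u)$. Give $l_j(u)$ the degree $1$ for $2\leqslant j\leqslant n$, the degree $-1$ for $n'\leqslant j\leqslant2'$, and the degree $0$ otherwise. This grading of $A=\Row$ comes from the weight grading.

Let $A^{\pm}$ be generated by $H$ and the entries of degree $\pm1$, and let $C^{\pm}$ be the span of the ordered monomials in those entries. Lemma~\ref{lem:str} gives \eqref{hyp} and $A^{\pm}=HC^{\pm}=C^{\pm}H$. It also shows that $A_0/I$ is generated by $H$ and the coefficients of $l_{1'}(u)$ and, if $N$ is odd, $l_{n+1}(u)$.

By Lemma~\ref{lem:glue}, it is enough to show that $A_0/I$ is spanned over $H$ by $1$ for even $N$, and by the monomials $l_{n+1}[m_1]\cdots l_{n+1}[m_r]$ with $m_1\geqslant\dots\geqslant m_r$ for odd $N$.

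Set $\rho=qu-q^{-1}v$ and $B_j=\ka_j\,l_j(v)\,l_{j'}(u)$. By \eqref{unit} the sum of the $B_j$ vanishes at $u=\xi v$, so we may define the series
\[
G=\frac{B_1+\dots+B_N}{u-\xi v},\qquad S_j=uG-B_1-\dots-B_j.
\]
For $j\leqslant j'$, relation \eqref{RLL} reads
\begin{align}
\rho\,l_{j'}(u)l_j(v)={}&\big(uq^{\de_{jj'}}-vq^{-\de_{jj'}}\big)l_j(v)l_{j'}(u)+\tau u\,\de_{j<j'}\,l_{j'}(v)l_j(u)\nonumber\\
&-(u-v)\,\ka_j^{-1}\big(c_{jj}B_j+\tau S_{j-1}\big).\label{row}
\end{align}
From now on we work in $A_0/I$, where $l_{j'}(u)l_j(v)=0$ for $2\leqslant j\leqslant n$. For these $j$, relation \eqref{row} becomes $qB_j=\tau S_{j-1}$, that is, $S_j=q^{-2}S_{j-1}$. Hence
\begin{equation}\label{Sn}
q^{2-2n}(uG-B_1)=S_n=\xi vG+B_{1'}+\de_{N,2n+1}B_{n+1},
\end{equation}
where the second equality follows from the definition of $G$. Put $h(u)=l_1(u)$, $y(u)=l_{1'}(u)$ and $G'=q^{1-n}G$.

Suppose that $N$ is even. Then \eqref{Sn} gives $(u-v)G'=h(v)y(u)+y(v)h(u)$, and \eqref{row} with $j=1$ becomes
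\[
\rho\,y(u)h(v)=(q^{-1}u-qv)\,h(v)y(u).
\]
Setting $v=q^2u$ we get $y(u)=0$, because $q^4-1$ is invertible.

Now suppose that $N$ is odd and put $x(u)=q^{(n-1)/2}\,l_{n+1}(u)$. Relation \eqref{Sn} and relations \eqref{row} with $j=n+1$ and $j=1$ become, respectively,
\begin{gather}
(u-q^{-1}v)G'=q^{1/2}h(v)y(u)+x(v)x(u)+q^{-1/2}y(v)h(u),\label{r1}\\
\rho\,[x(u),x(v)]=(u-v)\Big((1-q^{-1})\,x(v)x(u)-\tau\big(uG'-q^{1/2}h(v)y(u)\big)\Big),\label{r2}\\
\rho\,y(u)h(v)=q(u-v)h(v)y(u)+\tau u\,y(v)h(u)-q^{-1/2}\tau u(u-v)G'.\label{r3}
\end{gather}
They do not depend on $n$, so we are left with a calculation for $\oa_3$; cf.\ \cite[Lemma~4.9]{JLMbd}. We carry it out over $\Lambda$. Find $G'$ from \eqref{r2}, then $y(v)h(u)$ from \eqref{r1}, and then $y(u)h(v)$ by interchanging $u$ and $v$. Substitution into \eqref{r3} gives
\begin{equation}\label{r4}
\rho\,(u-qv)\,x(u)x(v)+\rho'(qu-v)\,x(v)x(u)=q^{1/2}\tau\big(v\rho'\,h(v)y(u)-u\rho\,h(u)y(v)\big),
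\end{equation}
where $\rho'=qv-q^{-1}u$. Write $x(u)=h(u)e(u)$. The relation between $l_1(u)$ and $l_{n+1}(v)$ in \eqref{RLL} takes the form
\begin{equation}\label{eh}
(u-v)\,e(v)h(u)=h(u)\big(\rho\,e(v)-\tau v\,e(u)\big).
\end{equation}
Setting $v=q^2u$ in \eqref{r4} and \eqref{eh}, we obtain
\[
y(u)=-(q^{1/2}+q^{-1/2})^{-1}\,h(u)\,e(u)^2.
\]
Now substitute this and \eqref{eh} into \eqref{r4} and cancel $\rho\rho'h(u)h(v)$. The result is
\begin{equation}\label{ee}
(u-qv)\,e(u)e(v)+(v-qu)\,e(v)e(u)=(1-q)\big(u\,e(v)^2+v\,e(u)^2\big).
\end{equation}

Denote the coefficients of $u^{\pm m}$ in our series by $h_m$, $e_m$ and $x_m$. For $e_m$ and $x_m$ the range is $m\geqslant0$ in $\X^-_N$ and $m\geqslant1$ in $\X^+_N$. Divide \eqref{eh} by $u-v$, expanding in $(u/v)^{\pm1}$. The term with $e(u)$ does not contribute to this range of powers of $v$, and so
\begin{equation}\label{ehm}
e_mh_k=\sum_{s=0}^k g_s\,h_{k-s}\,e_{m+s},\qquad g_s\in\Lambda,\quad g_0=q^{\mp1}.
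\end{equation}
Thus $A_0/I$ is spanned over $H$ by the monomials $e_{m_1}\cdots e_{m_r}$. Call one such monomial \emph{lower} than another of the same length if the sum of its indices is smaller, or if the sums are equal and its index sequence is lexicographically larger. This order is well-founded.

By \eqref{ee},
\[
e_{m+1}e_k+e_{k+1}e_m=q^{\mp1}(e_me_{k+1}+e_ke_{m+1}).
\]
Taking $m\leqslant k$, we see that a monomial whose indices are not weakly decreasing is a combination of lower monomials. Finally, substitute $x_m=\sum_kh_ke_{m-k}$ into $x_{m_1}\cdots x_{m_r}$ and move all $h_k$ to the left by \eqref{ehm}. In doing so, each $h_k$ can only increase indices to its left. We obtain $e_{m_1}\cdots e_{m_r}$ times an invertible element of $T$, plus an $H$-linear combination of lower monomials. By induction, the monomials $x_{m_1}\cdots x_{m_r}$ with $m_1\geqslant\dots\geqslant m_r$ span $A_0/I$ over $H$.
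\end{proof}

\begin{Remark}\label{rem:gold}
The condition on the modes in type $B$ cannot be dropped. For $N=3$ we have $I=0$. In $\X^-_3$ the above formulas give $e_1e_0=qe_0e_1$ and $g_1=\tau$, so that
\[
x_0x_1=(1+q-q^{-1})\,h_0^2\,e_1e_0+h_0^{-1}h_1x_0^2.
\]
If $q^2+q=1$, then $l^-_{12}[0]\,l^-_{12}[1]=l^-_{11}[0]^{-1}\,l^-_{11}[1]\,l^-_{12}[0]^2$. Hence the monomials ordered by increasing modes are linearly dependent, although $q$ is not a root of unity.
\end{Remark}

\subsection{Reduction of the rank}

Let $N\geqslant2$ and take $A=\X_N$, where the degree is now the coefficient of $\ep_1$ in the weight. Let $I$ be the ideal of Lemma~\ref{lem:glue}. The following is a version over $\Lambda$ of the rank reduction used in \cite{AMR,JLMc,JLMbd}.

\begin{Proposition}\label{prop:red}
The algebra $A_0/I$ is generated by $H$ and the coefficients of the series $l_{ij}(u)$ with $2\leqslant i,j\leqslant2'$. These series commute with $l_{11}(v)$ and satisfy the defining relations of $\X_{N-2}$, where $z(u)$ is replaced by $z(u)\,l_{11}(q^2\xi u)\,l_{11}(\xi u)^{-1}$.
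\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:str}, the quotient is generated by $Z$ and the entries of degree zero. Modulo $I$, relation \eqref{unit} with $i=j=1'$ gives $l_{1'1'}(u)=z(u)\,l_{11}(\xi u)^{-1}$. This proves the first claim. For $2\leqslant i,j\leqslant2'$, relation \eqref{RLL} expresses $(u-v)[l_{11}(u),l_{ij}(v)]$ through products $l_{i1}l_{1j}$, which lie in $I$.

The $R$-matrix has a diagonal block on the direct sum of the line spanned by $e_1\ot e_{1'}$, the span of the $e_i\ot e_j$ with $2\leqslant i,j\leqslant2'$, and the line spanned by $e_{1'}\ot e_1$. Label these summands by $+$, $0$ and $-$, in this order. Modulo $I$, the corresponding block of $P=L_1(u)L_2(v)$ is block upper triangular, and that of $Q=L_2(v)L_1(u)$ is block lower triangular. Writing $r=R_{++}$, we get from $RP=QR$ that $P_{++}=Q_{++}$ and
\begin{gather}
rP_{+0}+R_{+0}P_{00}=Q_{++}R_{+0},\nonumber\\
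R_{0+}P_{++}=Q_{0+}\,r+Q_{00}R_{0+},\label{b2}\\
R_{0+}P_{+0}+R_{00}P_{00}=Q_{0+}R_{+0}+Q_{00}R_{00}.\nonumber
\end{gather}
Eliminating $P_{+0}$ and $Q_{0+}$ gives $R'P_{00}=Q_{00}R'$ with $R'=R_{00}-R_{0+}\,r^{-1}R_{+0}$. By \eqref{R}, we have $r=(u-v)(q-t)$, and the nonzero entries of $R_{0+}$ and $R_{+0}$ are
\[
(R_{0+})_{(i',i)}=-(u-v)(t-\tau)\frac{\ka_i}{\ka_{1'}},\qquad
(R_{+0})_{(j',j)}=-(u-v)\,t\,\frac{\ka_{1'}}{\ka_j}.
\]
Hence $R'$ is obtained from $R_{00}$ by replacing $t$ with
\[
t+\frac{t(t-\tau)}{q-t}=\frac{\tau u}{u-q^2\xi v}.
\]
So $R'$ is the $R$-matrix for $N-2$. Finally, multiply \eqref{b2} by $(u-\xi v)/(u-v)$ and set $u=q^2\xi v$. The term with $r$ vanishes. After division by $\tau$, what remains is relation \eqref{unit} for $N-2$, with the series $P_{++}=l_{11}(q^2\xi v)\,l_{1'1'}(v)$ on the right hand side.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pbw}}

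We first show by induction on $N$ that the ordered monomials in the basic entries span $\X^{\pm}_N$ over $Z$. For $N=1$, which arises only in type $B$, relation \eqref{unit} reads $l(u)l(qu)=z(u)$. Since all $1+q^m$ are invertible, $\X^{\pm}_1=Z$.

For $N\geqslant2$ we apply Lemma~\ref{lem:glue} to $A=\X_N$, graded as in Proposition~\ref{prop:red}. Take $A^+=\Row$, and let $A^-=\Col$ be generated by $Z$ and all $l_{i1}[m]$. The entries of positive degree are those of $l_{1j}(u)$ with $j\ne1$ and of $l_{i1'}(u)$ with $i\ne1'$. Relation \eqref{unit} with $j=1'$ and $i\ne1'$ shows that the coefficients of $l_{i1'}(u)\,l_{11}(\xi u)$, and hence of $l_{i1'}(u)$, lie in $A\cdot\Row_{>0}$. Together with Lemma~\ref{lem:str} this gives the second inclusion in \eqref{hyp}. The first follows by applying \eqref{Omega}.

Let $C^+$ and $C^-$ be the spans of the ordered monomials in row $1$ and column $1$, respectively. By Proposition~\ref{prop:row} and its image under $\Omega$, we have $\Row=HC^+$ and $\Col=C^-H$. Let $M$ be the $Z$-span of the ordered monomials in all other basic entries. Proposition~\ref{prop:red} and the induction hypothesis give $A_0=M+I$; for $N=2$ the first claim of that proposition suffices. Hence $A=C^-MC^+$, as required.

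In $\U^R$ we have $z^{\pm}(u)=1$ and $l^-_{ii}[0]\,l^-_{i'i'}[0]=1$, so the image of $Z$ is spanned by the Laurent monomials in $l^-_{11}[0],\dots,l^-_{nn}[0]$. Let $\U^R_{\leqslant h}$ be the span of all products of entries of total height at most $h$. By Part~3 of Lemma~\ref{lem:str}, modulo $\U^R_{\leqslant h-1}$ we can separate the two signs in such a product, rewrite each part in ordered form, and then merge the parts according to the given order. Thus $\U^R_{\leqslant h}$ is spanned over $T$ by the ordered monomials of total height at most $h$.

It remains to prove linear independence, and we may do so over an algebraic closure of $\mathbb C(q^{1/2})$. Let $\Uq=\U^-\ot\U^0\ot\U^+$ be the Drinfeld--Jimbo algebra with trivial central charge, where $\U^0$ is the group algebra of $\bigoplus_i\mathbb Z\ep_i$. The universal $R$-matrix provides a homomorphism $\U^R\to\Uq$; see \cite[Section~5]{JLMc} and \cite[Section~5]{JLMbd}. It takes $l^-_{ii}[0]$ to $K_{-\ep_i}$, and it takes each entry of $L^{\mp}(u)$ to an element of $\U^0\U^{\pm}$ of the same weight. Every Chevalley generator is the image of an entry, up to an invertible element of $\U^0$.

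Hence $\U^R_{\leqslant h}$ maps onto $\bigoplus_{a+b\leqslant h}\U^-_a\,\U^0\,\U^+_b$, where the subscripts denote heights. This is a free $\U^0$-module of finite rank. The weights of the basic entries are exactly the roots of $\widehat\g$, counted with multiplicities. By Beck's theorem \cite{B2}, the rank therefore equals the number of ordered monomials of total height at most $h$. Since $\U^0$ is commutative, a spanning set of this size is a basis. This proves independence. The last claim of the theorem follows by base change. \qed

\section{Root vectors and $L$-operators}\label{sec:root}

\subsection{The product formula}

Now let $\g$ be any simple Lie algebra of rank $n$, with Cartan matrix $[A_{ij}]$, and suppose that $q\in\mathbb C^{\times}$ is not a root of unity. We take $\U^0$ to be the group algebra of the weight lattice.

Choose a strictly dominant element $\eta$ of the coroot lattice, and positive real numbers $p_0,\dots,p_n$ which are linearly independent over $\mathbb Q$. For nonzero $\gamma=\sum_{i=0}^nk_i\alpha_i$ with all $k_i\in\mathbb Z_{\geqslant0}$, define the \emph{slope} by
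\[
s(\gamma)=\frac{\langle\gamma,\eta\rangle}{p(\gamma)},\qquad p(\gamma)=\sum_ik_ip_i,
\]
where $\langle\de,\eta\rangle=0$. We also set $s(-\gamma)=-s(\gamma)$. Distinct positive real roots have distinct nonzero slopes. The $p_i$ determine a point of the fundamental alcove, and the line through this point in the direction $\eta$ gives a reduced decomposition of the translation by $\eta$. The order by slopes is Beck's convex order for this decomposition.

Let $E_\beta$, $F_\beta$ be the corresponding real root vectors. Let $E_{i,m}$, $F_{i,m}$ be the imaginary root vectors, which are nonzero multiples of the Drinfeld generators $a_{i,m}$, $a_{i,-m}$. The monomials in the $E_\beta$ and $E_{i,m}$, ordered by increasing slopes, form a basis of $\U^+$ \cite{B1,B2}.

Let $(\pi,V)$ be a finite-dimensional representation of type $\mathbf1$, with a basis of vectors $v_a$ of weights $-\mu_a$. By the product formula for the universal $R$-matrix \cite{KT,D,I}, the associated $L$-operator has the form $L^-(u)=\mathcal K\,X(u)$, where $\mathcal K=\operatorname{diag}[K_{-\mu_a}]$ and
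\begin{equation}\label{prod}
X(u)=\prod_{s(\beta)<0}X_\beta\cdot X_0\cdot\prod_{s(\beta)>0}X_\beta.
\end{equation}
The products run over the positive real roots in the order of increasing slopes. For $\beta=\alpha+m\de$, the factor $X_\beta$ is a power series in $u^{-m}\pi(F_\beta)\ot E_\beta$ with constant term $1$ and linear coefficient $c_\beta\ne0$. Furthermore,
\[
X_0=\exp\sum_{m\geqslant1}\sum_{i,j}C_{ij}(m)\,u^{-m}\,\pi(F_{i,m})\ot E_{j,m}
\]
with invertible matrices $[C_{ij}(m)]$. Write the entries of $X(u)$ as $\sum_mx_{ab}[m]u^{-m}$, so that $x_{ab}[m]$ has weight $\mu_a-\mu_b+m\de$.

The matrix $L^+(u)\mathcal K$ has the same kind of factorization, with $E$ and $F$ interchanged and the order of the roots reversed. Its factors are therefore again arranged by increasing slopes of their weights in $\Uq$, and all arguments below apply to it as well. For the vector representations in types $B$, $C$ and $D$, these $L$-operators are the images of the generator matrices of Section~\ref{sec:bcd}.

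\begin{Lemma}\label{lem:nz}
If $\beta=\mu_a-\mu_b+m\de$ is a positive real root and the weights of $v_a$ and $v_b$ have multiplicity one, then $\pi(F_\beta)_{ab}\ne0$ and $\pi(E_\beta)_{ba}\ne0$.
\end{Lemma}

\begin{proof}
The elements $E_\beta$ and $F_\beta$ are the images of a pair of Chevalley generators under a braid automorphism, so they generate a quantum $\mathfrak{sl}_2$. In a finite-dimensional module, its raising and lowering operators between adjacent weight spaces are injective or surjective.
\end{proof}

\subsection{Root vectors as quasideterminants}

The next formula is a quasideterminant in the sense of \cite{GR}. Quasideterminants were used in a similar way to recover factorization parameters of matrices in \cite{BR}.

\begin{Theorem}\label{thm:root}
Let $\beta=\mu_a-\mu_b+m\de$ be a positive real root. Then
\begin{equation}\label{chain}
c_\beta\,\pi(F_\beta)_{ab}\,E_\beta=\sum_{r\geqslant1}(-1)^{r-1}\sum x_{a\,a_1}[m_1]\,x_{a_1a_2}[m_2]\cdots x_{a_{r-1}b}[m_r].
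\end{equation}
The inner sum is over the products with $m_1+\dots+m_r=m$ in which every factor has nonzero weight and every proper initial subproduct has weight of slope less than $s(\beta)$.
\end{Theorem}

\begin{proof}
Regard $X(u)$ as a block Toeplitz matrix $\mathbf X$. Its rows and columns are labelled by pairs $(c,k)$ with $k\in\mathbb Z$, and $\mathbf X_{(c,k),(d,l)}=x_{cd}[k-l]$. The function $\varphi(\gamma)=\langle\gamma,\eta\rangle-s(\beta)p(\gamma)$ is linear. Extend it to all weights and set $\varphi(c,k)=\varphi(\mu_c+k\de)$.

By \eqref{prod} we have $\mathbf X=\mathbf P\,\mathbf D\,\mathbf Q$, where $\mathbf D$ corresponds to $X_\beta$. The matrix $\mathbf D$ is block diagonal with respect to the values of $\varphi$. A nonzero entry of $\mathbf P-1$ has a smaller value of $\varphi$ at its row than at its column, and the opposite holds for $\mathbf Q-1$.

The labels $(a,m)$ and $(b,0)$ have the same value of $\varphi$. Let $O$ be the set of all labels with this value, and $S$ the set of labels with a larger value. Then
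\begin{gather*}
\mathbf X_{SS}=\mathbf P_{SS}\mathbf D_{SS}\mathbf Q_{SS},\qquad
\mathbf X_{OS}=\mathbf P_{OS}\mathbf D_{SS}\mathbf Q_{SS},\\
\mathbf X_{SO}=\mathbf P_{SS}\mathbf D_{SS}\mathbf Q_{SO},\qquad
\mathbf X_{OO}=\mathbf D_{OO}+\mathbf P_{OS}\mathbf D_{SS}\mathbf Q_{SO}.
\end{gather*}
Therefore $\mathbf D_{OO}=\mathbf X_{OO}-\mathbf X_{OS}\mathbf X_{SS}^{-1}\mathbf X_{SO}$. Expand $\mathbf X_{SS}^{-1}=\sum_k(1-\mathbf X_{SS})^k$ and take the entry in row $(a,m)$ and column $(b,0)$ to get \eqref{chain}. All sums are finite, because a weight of $\U^+$ has finitely many decompositions into nonzero weights of $\U^+$.
\end{proof}

For the vector representation in types $B$, $C$ and $D$, let $e^{\pm}_{ij}(u)=\sum_me^{\pm}_{ij}[m]u^{\pm m}$ be the entries of the upper triangular factor in the Gauss decomposition $L^{\pm}(u)=F^{\pm}(u)H^{\pm}(u)E^{\pm}(u)$.

\begin{Corollary}\label{cor:gauss}
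Let $\gamma=\ep_i-\ep_j\mp m\de$ be a real root with $i<j$, where $m\geqslant1$ for the upper sign and $m\geqslant0$ for the lower sign. Up to an invertible element of $\U^0$, Beck's root vector of weight $\gamma$ equals
\[
\sum_{r\geqslant1}(-1)^{r-1}\sum e^{\pm}_{i\,i_1}[m_1]\,e^{\pm}_{i_1i_2}[m_2]\cdots e^{\pm}_{i_{r-1}j}[m_r].
\]
The inner sum is over $i<i_1<\dots<i_{r-1}<j$ and $m_1+\dots+m_r=m$ such that every proper initial subproduct has weight of slope less than $s(\gamma)$.
\end{Corollary}

\begin{proof}
The three factors in \eqref{prod} are lower unitriangular, diagonal and upper unitriangular. By uniqueness of the Gauss decomposition, $E^-(u)=\prod_{s(\beta)>0}X_\beta$. The proof of Theorem~\ref{thm:root} applies to this product, and the coefficient on the left of \eqref{chain} is nonzero by Lemma~\ref{lem:nz}. The matrix $E^+(u)$ is the corresponding product conjugated by $\mathcal K$. This conjugation changes the sum only by an invertible element of $\U^0$.
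\end{proof}

\subsection{Bases in all untwisted types}

A \emph{frame} in $V$ consists of a pair of indices $(a,b)$ with $\mu_a-\mu_b=\alpha$ for each root $\alpha$ of $\g$, together with $n$ diagonal pairs $(a_1,a_1),\dots,(a_n,a_n)$. We require that all the weights involved have multiplicity one, and that the $n\times n$ matrices $[\pi(a_{i,m})_{a_ka_k}]$ are invertible for all $m\ne0$.

\begin{Theorem}\label{thm:all}\quad
\begin{enumerate}
\item For every simple Lie algebra $\g$, some fundamental representation of $\Uq$ has a frame.
\item Given a frame, consider the elements $l^{\pm}_{ab}[m]$ with $(a,b)$ in the frame, omitting the diagonal zero modes and the zero modes which vanish by triangularity. Choose any total order in which the elements of each sign are arranged by increasing slopes of their weights. Then the ordered monomials form a basis of $\Uq$ over $\U^0$.
\end{enumerate}
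\end{Theorem}

\begin{proof}
For Part~1, let the highest weight $\varpi_k$ be that of the vector representation in the classical types. Let it be minuscule in types $E_6$ and $E_7$, and the dominant short root in types $E_8$, $F_4$ and $G_2$. Every root is a difference of two extremal weights, except that in type $B$ we also use the zero weight. All these weights have multiplicity one.

Choose distinct nodes $j_1=k,j_2,\dots,j_{n-1}$ of the Dynkin diagram, each adjacent to an earlier one, and let $j_0$ be the remaining node. The weights $\lambda_1=\varpi_k$ and $\lambda_{r+1}=\lambda_r-\alpha_{j_r}$ are extremal, since $\langle\lambda_r,\alpha_{j_r}^{\vee}\rangle=1$. We use them for the diagonal pairs.

On the highest vector, $a_{i,m}$ has a nonzero eigenvalue exactly when $i=k$ \cite[Section~12.2]{CP}. The Drinfeld relation
\[
[a_{i,m},x^-_{j,0}]=-\frac{[mA_{ij}]_{q_i}}{m}\,x^-_{j,m}
\]
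and Lemma~\ref{lem:nz} show that the vectors of eigenvalues for $\lambda_r$ and $\lambda_{r+1}$ differ by a nonzero multiple of column $j_r$ of the matrix $\big[[mA_{ij}]_{q_i}\big]$. So we need the minor of this matrix, obtained by deleting row $k$ and column $j_0$, to be nonzero. The Dynkin diagram is a tree. Hence, up to sign, this minor is the product of the off-diagonal entries along the path joining $k$ and $j_0$ with the principal minor on the nodes outside the path. That principal minor is nonzero, because quantum Cartan matrices of finite type are invertible when $q$ is not a root of unity.

For Part~2 we use an induction on convex polygons, familiar from Harder--Narasimhan theory; cf.\ \cite{Re}. Let $\U^+_{(s)}$ be the sum of $\mathbb C$ and the weight spaces of slope $s$. Let $I_s$ be its ideal spanned by the products $\U^+_\nu\U^+_{\nu'}$ with $s(\nu)<s=s(\nu+\nu')$. An ordered monomial in the root vectors which has slope $s$ lies in $I_s$, unless all its factors have slope $s$. Hence $\U^+_{(s)}/I_s$ is generated by the root vectors of slope $s$.

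By \eqref{prod}, an element $x_{ab}[m]$ of real root weight $\beta$ is congruent to $c_\beta\pi(F_\beta)_{ab}E_\beta$ modulo $I_{s(\beta)}$. For $(a,b)$ in the frame, the coefficient is nonzero by Lemma~\ref{lem:nz}. Similarly, the diagonal series of the frame are congruent to the corresponding entries of $X_0$ modulo $I_0$. By the invertibility conditions, their coefficients generate the commutative algebra $\U^+_{(0)}/I_0$. Thus each $\U^+_{(s)}/I_s$ is spanned by ordered monomials in the chosen elements of slope $s$.

We claim that every product $\U^+_{\gamma_1}\cdots\U^+_{\gamma_r}$ with $s(\gamma_1)<\dots<s(\gamma_r)$ lies in the span of the ordered monomials. Attach to it the convex polygon with edges $(p(\gamma_i),\langle\gamma_i,\eta\rangle)$. By the previous paragraph, the claim holds modulo products in which some factor belongs to $I_{s(\gamma_i)}$. Splitting that factor gives a broken line which passes through all vertices of the polygon and has a vertex strictly below it. Group the factors along the lower boundary of the convex hull of this line. We get a product of the original kind with a strictly lower polygon. There are finitely many polygons for each total weight, so the claim follows by induction.

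The case $r=1$ shows that the ordered monomials span $\U^+$. The weights of the chosen elements are the positive roots with their multiplicities, so the monomials form a basis. The same argument applies to $\U^-$. Finally, elements of $\U^+$ and $\U^-$ commute modulo terms with fewer Chevalley generators. By the triangular decomposition, the two orders can therefore be interleaved arbitrarily.
\end{proof}

\subsection{Outlook}

Theorem~\ref{thm:pbw} does not cover roots of unity of even order in type $B$, and we have no result at roots of unity in the exceptional types. We also do not know the full set of orders which give a basis for every $q$ that is not a root of unity. By Remark~\ref{rem:gold}, not every order does.

\end{document}
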